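\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Large signed sums from a single exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrus and Grundbacher proved that any $n$ unit vectors of a $d$-dimensional
Minkowski space have a signed sum of norm at least $\lceil n/d\rceil$, and that
the cube attains this bound for all $d$ and $n$. We give a short, self-contained
proof, valid also for non-symmetric unit balls. It maximizes one determinant and
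tests the maximum against one exchange of vectors, which alters a single column.
No iteration is involved.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Unit vectors in a $d$-dimensional normed space can always be signed so that their
sum has norm at most $d$, however many of them there are \cite{BG81}. In the
opposite direction, one may ask how long the sum can be made. For the Euclidean
norm, this question is treated in \cite{AN19,JLP26,Pinasco26}. For arbitrary
Minkowski norms, Ambrus and Grundbacher \cite{AG25} found the best possible
guarantee for $n$ vectors, namely $\lceil n/d\rceil$. A second proof, by way of a
packing theorem, was recently given by Lavi \cite{Lavi26}.

The purpose of this note is to simplify these proofs. We arrange some of the
vectors in a table with $d$ columns that is too small to hold them all, and we
make the determinant of the column sums as large as possible. Any vector left
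outside the table then points in a direction in which some signed sum is large.

\section{Terminology}\label{sec:terminology}

Our notation follows \cite{AG25}. Let $\K_o^d$ be the set of convex bodies in
$\R^d$ having the origin $o$ as an interior point; symmetry is not assumed. To
$K\in\K_o^d$ we associate its Minkowski norm and its polar,
\[
    \|x\|_K=\min\{\nu\geq0: x\in\nu K\},
    \qquad
    K^\circ=\{v\in\R^d:\la x,v\ra\leq1\text{ for all }x\in K\}.
\]
Thus $\la x,v\ra\leq\|x\|_K$ whenever $x\in\R^d$ and $v\in K^\circ$. We put
$[n]=\{1,\ldots,n\}$ and $B_\infty^d=[-1,1]^d$. Families of vectors may contain
repetitions.

\begin{definition}
The $n$-th \emph{large signed sum constant} and the $n$-th \emph{polarization
constant} of $K\in\K_o^d$ are, respectively,
\begin{align*}
    \mu(K,n)&=\frac1n\,\min_{u_1,\ldots,u_n\in\bd K}\ \max_{\eps\in\{\pm1\}^n}
        \Big\|\sum_{i=1}^n\eps_iu_i\Big\|_K,\\
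    M(K,n)&=\frac1n\,\min_{u_1,\ldots,u_n\in\bd K}\ \max_{v\in K^\circ}
        \sum_{i=1}^n|\la u_i,v\ra|.
\end{align*}
\end{definition}

The two constants are known to agree \cite[Theorem~1]{AG25}. We do not use this
fact, as the proof covers both of them.

\section{The Sharp Estimate}\label{sec:estimate}

The result to be proved is \cite[Theorem~2]{AG25}.

\begin{theorem}[\cite{AG25}]\label{thm:main}
Let $K\in\K_o^d$ and $n\geq1$. Then
\[
    \mu(K,n)\geq\mu(B_\infty^d,n)=\frac1n\Big\lceil\frac nd\Big\rceil,
\]
and the same holds with $M$ in place of $\mu$.
\end{theorem}

The weaker bound $\mu(K,n)\geq 1/d$ goes back, for symmetric $K$, to Kadets and
Snobar \cite{KS71}, so the point of the theorem is the rounding. It comes from the
following statement of linear algebra, which is implicit in
\cite[Section~6]{AG25}.

\begin{lemma}\label{lem:exchange}
Let $k\geq0$ be an integer and let $u_1,\ldots,u_n\in\R^d$, where $n>kd$. Then
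there are an index $j\in[n]$ and coefficients $c_i\in[-1,1]$ such that
\begin{equation}\label{eq:relation}
    k\,u_j=\sum_{i\neq j}c_iu_i.
\end{equation}
\end{lemma}

Both earlier proofs, like ours, descend from the maximal determinant argument for
Auerbach's lemma (see \cite{Taylor47}). Ambrus and Grundbacher apply that argument
$k$ times in succession. In each round they remove a basis of maximal volume from
the remaining vectors, taking into account that the dimension of their span may
have dropped.

Lavi \cite[Section~2]{Lavi26} splits \emph{all} the vectors into $d$ signed groups
and maximizes the determinant of the group sums, a device that he relates to the
method of Lewis \cite{Lewis79}. After constructing a partition with non-zero
determinant, he analyzes two kinds of moves: the change of a sign, and the
transfer of a vector between groups, which alters two columns. This attaches to
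each vector a weight that bounds its norm, and the theorem follows by looking at
the most populous group.

The determinant of signed group sums that we use is Lavi's. The new step is to
allow only $k$ terms in each group, so that some vector stays outside. Exchanging
this vector with one term affects one column only, and it gives
\eqref{eq:relation} directly. The successive selections of \cite{AG25} are thereby
avoided, and so are the two-column move, the weights and the initial construction
of \cite{Lavi26}. The gain is in simplicity alone: Lavi's argument also yields a
stronger packing theorem, which we do not recover.

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
If $k=0$ or all the vectors are zero, take $c_i=0$. Otherwise we may assume that
the vectors span $\R^d$, since passing to their span preserves $n>kd$.

Fill a table of $k$ rows and $d$ columns with entries from
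$o,\pm u_1,\ldots,\pm u_n$, using each index $i\in[n]$ at most once, so that the
column sums $z_1,\ldots,z_d$ have the largest possible value of
$|\det(z_1,\ldots,z_d)|$. This value is positive, because we could put a basis in
the first row and $o$ elsewhere. As $n>kd$, some index $j$ is unused. Write
\[
    u_j=a_1z_1+\dots+a_dz_d.
\]

Fix $\ell\in[d]$. In the basis $z_1,\ldots,z_d$, the $\ell$-th coordinates of the
$k$ entries in column $\ell$ add up to $1$, so one of them is some $b\leq1/k$.
Replace that entry by whichever of $\pm u_j$ has $\ell$-th coordinate $|a_\ell|$.
This multiplies the determinant by $1-b+|a_\ell|$, so maximality gives
$|a_\ell|\leq b\leq1/k$.

Thus $k\,u_j=\sum_{\ell}(ka_\ell)z_\ell$ with $|ka_\ell|\leq1$, and writing out the
column sums gives \eqref{eq:relation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_1,\ldots,u_n\in\bd K$, and apply Lemma~\ref{lem:exchange} with
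$k=\lceil n/d\rceil-1$. A hyperplane supporting $K$ at $u_j$ provides
$v\in K^\circ$ with $\la u_j,v\ra=1$. Choosing signs with
$\eps_i\la u_i,v\ra\geq0$, we get from \eqref{eq:relation} that
\[
    \Big\|\sum_{i=1}^n\eps_iu_i\Big\|_K
    \geq\sum_{i=1}^n|\la u_i,v\ra|
    \geq1+\sum_{i\neq j}c_i\la u_i,v\ra
    =1+k
    =\Big\lceil\frac nd\Big\rceil.
\]
This proves the lower bound for both $\mu(K,n)$ and $M(K,n)$.

For the cube, let $u_1,\ldots,u_n$ run cyclically through the standard basis. Each
basis vector occurs at most $\lceil n/d\rceil$ times, so every signed sum lies in
$\lceil n/d\rceil B_\infty^d$. The first inequality in the display holds for every
$v\in K^\circ$ with its own choice of signs, so this bounds both constants of the
cube from above.
\end{proof}

\section{Extensions}\label{sec:extensions}

Since no norm appears in Lemma~\ref{lem:exchange}, the version of the theorem for
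support functions \cite[Theorem~7]{AG25} follows without a reduction to norms.

\begin{corollary}[\cite{AG25}]
Let $C\subset\R^d$ be non-empty, compact and convex, and put
$h_C(x)=\max_{v\in C}\la x,v\ra$. If $|h_C(u_i)|\geq1$ for all $i\in[n]$, then
$h_C(\sum_i\eps_iu_i)\geq\lceil n/d\rceil$ for some $\eps\in\{\pm1\}^n$.
\end{corollary}

\begin{proof}
Take $k$ and $j$ as in the proof of Theorem~\ref{thm:main}, a point $v\in C$ with
$\la u_j,v\ra=h_C(u_j)$, and signs with $\eps_i\la u_i,v\ra\geq0$. By
\eqref{eq:relation},
\[
    h_C\Big(\sum_{i=1}^n\eps_iu_i\Big)
    \geq\sum_{i=1}^n|\la u_i,v\ra|
    \geq(k+1)\,|\la u_j,v\ra|
    \geq k+1.\qedhere
\]
\end{proof}

The lemma also has a meaning in the theory of analog error-correcting codes. Roth
\cite[Problem~1]{Roth20} asked for which parameters the following statement holds.
It is proved in \cite{JLHBZH26} without the rounding, which settles the case where
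$d$ divides $n$. The general case could also be deduced from \cite{AG25} or
\cite{Lavi26}.

\begin{corollary}
For $1\leq d<n$, every linear subspace of $\R^n$ of codimension $d$ contains a
non-zero vector in which the largest absolute value of a coordinate is at least
$\lceil(n-d)/d\rceil$ times the second largest.
\end{corollary}

\begin{proof}
Write the subspace as $\{x:\sum_ix_iu_i=o\}$ with $u_1,\ldots,u_n\in\R^d$. Apply
Lemma~\ref{lem:exchange} with $k=\lceil(n-d)/d\rceil\geq1$, and set $x_j=k$ and
$x_i=-c_i$ for $i\neq j$.
\end{proof}

\end{document}
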